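\documentclass{llncs}

\usepackage{proof}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\Li}{\mathbf{L}_{\mathrm{ind}}}
\newcommand{\Lo}{\mathbf{L}_{\omega}}
\newcommand{\LPu}{\mathbf{LP}_{\mathrm{unf}}}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\CACT}{\mathbf{CommACT}}
\newcommand{\IND}{\mathrm{ind}}
\newcommand{\UNF}{\mathrm{unf}}
\newcommand{\CUT}{\mathrm{cut}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\win}{\mathit{win}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\Kend}{K_{\mathrm{end}}}

\begin{document}

\title{Undecidability of the Lambek Calculus\\ with Inductive Iteration}
\author{Claude}
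\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Morrill and Valent\'{\i}n extend the Lambek calculus with two non-linear
operators, a subexponential and iteration. Kanovich, Kuznetsov, and Scedrov
proved that the first leads to undecidability. For iteration, undecidability
has been known in the presence of an infinitary rule or of an additive
connective. We prove that neither is needed. The Lambek calculus with the Kleene
star axiomatised by induction, that is, the logic of residuated monoids with
iteration, is $\Sigma^0_1$-complete, and its grammars generate exactly the
recursively enumerable languages. This calculus cannot reason by cases on a
star, and we show that action logic is not conservative over it. We also prove
that the multiplicative fragments of commutative action logic and of its
infinitary version are $\Sigma^0_1$- and $\Pi^0_1$-complete respectively.
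\end{abstract}

\section{Linguistic Introduction}

In a Lambek grammar~\cite{Lambek58}, words carry types, and a string is a
sentence if the sequence of its types entails the type $S$. A phrase of type
$A \BS B$ combines with a preceding phrase of type $A$ into a phrase of type
$B$. The type $B \SL A$ expects its argument on the right, and $A \cdot B$
describes concatenation. Thus {\sl ``Suzy sings''} is analysed by the sequent
$N, N \BS S \to S$. The underlying calculus is NP-complete~\cite{PentusNP}, and
its grammars are context-free~\cite{PentusCF}.

The calculus is linear: every argument slot is filled once, and every phrase is
used once. Morrill and Valent\'{\i}n~\cite{MorVal} consider two departures from
linearity. In a parasitic gap construction, one phrase fills several slots. For
this they use a subexponential, ${!}$, whose contraction rule is controlled by
brackets. Kanovich, Kuznetsov, and Scedrov~\cite{KKS17} showed that the resulting
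system is undecidable, and called for an algorithmic study of the other
extensions of the Lambek calculus that are used in linguistics.

In the second departure, one slot is filled by several phrases. A typical case is
iterated coordination: {\sl ``John, Bill, Mary and Suzy sing.''} The conjunction
accepts any positive number of noun phrases on its left. Morrill and
Valent\'{\i}n express this by an iteration operator. In terms of the Kleene star,
{\sl ``and''} receives the type $((N \cdot N^*) \BS N) \SL N$, and the analysis is
$$
N,\ N,\ N,\ ((N \cdot N^*) \BS N) \SL N,\ N,\ N \BS S \to S .
$$

This example only requires us to {\em build} an object of type $N^*$, which is
algorithmically harmless, and practical lexicons stay within such
uses~\cite{KKS21}. A logic of iteration must also say how to {\em use} such an
object. For instance, it should prove that $(N \cdot N^*) \BS N$ and
$(N^* \cdot N) \BS N$ are equivalent, which is a statement about all numbers of
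conjuncts at once. The standard finitary principle for this is induction. We
show that induction alone makes the Lambek calculus undecidable.

\section{Logical Introduction}\label{S:calculus}

Formulae of the calculus $\Li$ are built from variables by $\BS$, $\SL$, $\cdot$,
and the unary connective ${}^*$. A sequent has the form $\Pi \to A$, where $\Pi$
is a finite sequence of formulae. As in~\cite{KKS17}, the empty sequence
$\Lambda$ is allowed. The axioms are $A \to A$ and $\Lambda \to A^*$, and the
rules are:
$$
\infer{\Gamma, \Pi, A \BS B, \Delta \to C}{\Pi \to A & \Gamma, B, \Delta \to C}
\qquad
\infer{\Pi \to A \BS B}{A, \Pi \to B}
\qquad
\infer{\Gamma, A \cdot B, \Delta \to C}{\Gamma, A, B, \Delta \to C}
$$
$$
\infer{\Gamma, B \SL A, \Pi, \Delta \to C}{\Pi \to A & \Gamma, B, \Delta \to C}
\qquad
\infer{\Pi \to B \SL A}{\Pi, A \to B}
\qquad
\infer{\Gamma, \Delta \to A \cdot B}{\Gamma \to A & \Delta \to B}
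$$
$$
\infer{\Gamma, \Delta \to A^*}{\Gamma \to A & \Delta \to A^*}
\quad
\infer[(\IND)]{A^* \to B}{\Lambda \to B & A, B \to B}
\quad
\infer[(\CUT)]{\Gamma, \Pi, \Delta \to C}{\Pi \to A & \Gamma, A, \Delta \to C}
$$

The algebraic models of $\Li$ are the {\em residuated monoids with iteration.}
These are partially ordered monoids with both divisions in which $a^*$ is the
least $b$ such that $1 \le b$ and $ab \le b$. In a {\em language model,} each
formula $A$ denotes a set $\sem{A}$ of words over some alphabet. Product and star
are concatenation and Kleene closure,
$\sem{B \SL A} = \{ u \mid u \sem{A} \subseteq \sem{B} \}$, and $\BS$ is
symmetric. A sequent $A_1, \dots, A_n \to B$ is true if
$\sem{A_1} \dots \sem{A_n} \subseteq \sem{B}$. All theorems of $\Li$ are true in
all language models.

There are two standard ways to strengthen $\Li$. Adding the unit and the additive
connectives $\vee$ and $\wedge$ gives {\em action logic,} $\ACT$, due to
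Pratt~\cite{Pratt} and, with $\wedge$, to Kozen~\cite{Kozen}. Adding the
$\omega$-rule, which infers $\Gamma, A^*, \Delta \to C$ from
$\Gamma, A^n, \Delta \to C$ for all $n \ge 0$, gives a system that we denote by
$\Lo$. Doing both gives $\ACT_\omega$.

Buszkowski~\cite{Buszkowski} and Palka~\cite{Palka} proved that $\ACT_\omega$ is
$\Pi^0_1$-complete, and Kuznetsov~\cite{KuznRSL} obtained the same without
additives. Kozen's question whether $\ACT$ is decidable was answered by
Kuznetsov~\cite{KuznACT}, which is the work closest to ours. He proved
$\Sigma^0_1$-completeness for $\ACT$, for its distributive extension, and for its
fragments with at least one of $\vee$ and $\wedge$. He also treated the
commutative versions of $\ACT$ and $\ACT_\omega$, by an encoding that uses
additives~\cite{KuznComm}. To our knowledge, the decision problem has remained
open for $\Li$, and also for the commutative systems without additives.

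In the inductive setting, additives matter even for sequents that do not contain
them. A derivation has to follow a computation through an arbitrarily long
initial segment, and it does so by the {\em unfolding rule}
$$
\infer[(\UNF)]{\Gamma, A^*, \Delta \to C}
{\Gamma, \Delta \to C & \Gamma, A, A^*, \Delta \to C}
$$
This rule is derivable with either additive. Using the divisions, we may assume
that $\Gamma$ and $\Delta$ are empty. Then we apply $(\IND)$ with
$B = C \wedge A^*$ or with $B = \mathbf{1} \vee (A \cdot A^*)$. We shall see that
in $\Li$ the rule is not even admissible. Our main task is therefore to build
induction invariants that distinguish arbitrarily many cases, using only
multiplicative connectives and the star.

Section~\ref{S:cases} shows that $(\UNF)$ fails and gives a restricted substitute
for it; the countermodel is placed in the Appendix. Section~\ref{S:cf} represents
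context-free languages by types. Section~\ref{S:undec} contains the main result,
the undecidability of $\Li$, together with the characterisation of its grammars.
Section~\ref{S:comm} treats the commutative case, and Section~\ref{S:future}
lists what remains open.

\section{Case Analysis in $\Li$}\label{S:cases}

We write $A \le B$ if $A \to B$ is derivable in $\Li$. This is a preorder, and
product is monotone and associative with respect to it. For a finite non-empty
set of formulae $\Xc = \{X_1, \dots, X_k\}$, listed in some fixed order, let
$$
\Xc^\circledast = (X_1^* \cdot \ldots \cdot X_k^*)^* .
$$
This is the familiar union-free way of writing $(X_1 \vee \dots \vee X_k)^*$.

\begin{lemma}\label{Lm:basic}
\begin{enumerate}
\item $A \le A^*$ and $A^* \cdot A^* \le A^*$.
\item If $Y \cdot A \le Y$, then $Y \cdot A^* \le Y$.
\item If $A \le B^*$, then $A^* \le B^*$.
\item $X \le \Xc^\circledast$ for all $X \in \Xc$. If $Y \cdot X \le Y$ for all
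$X \in \Xc$, then $Y \cdot \Xc^\circledast \le Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows from $A \to A$ and $\Lambda \to A^*$. For the second
one, apply $(\IND)$ with the invariant $A^* \SL A^*$. For~2, apply $(\IND)$ with
the invariant $Y \BS Y$. For~3, use $B^* \cdot B^* \le B^*$ to get
$A, B^* \to B^*$, and apply $(\IND)$. The first part of~4 follows from~1 and the
axioms $\Lambda \to X_i^*$. For the second part, apply~2 to each $X_i$, and then
to $X_1^* \cdot \ldots \cdot X_k^*$.
\qed
\end{proof}

We use these facts, and the axiom $\Lambda \to A^*$, mostly without mention.

\begin{theorem}\label{Th:noncons}
Let $C = p^* \cdot q^*$ and $A = r^* \BS (C \SL r^*)$. The sequent
$(A \SL A^*)^* \to C$ is derivable using $(\UNF)$, but is not derivable in $\Li$.
Hence $(\UNF)$ is not admissible in $\Li$, and $\ACT$ is not conservative over
$\Li$.
\end{theorem}

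\begin{proof}
Let $B = A \SL A^*$. We have $B \le A \le C$, and so
$B \cdot B^* \le B \cdot A^* \le A \le C$. Also $\Lambda \to C$ is derivable. One
application of $(\UNF)$ gives $B^* \to C$. In the Appendix we refute this sequent
in a residuated monoid with iteration that has fourteen elements.
\qed
\end{proof}

What survives is a case analysis on the {\em last} factor of a product, provided
that the preceding factors can be thrown away.

\begin{lemma}\label{Lm:last}
Let $W$ be a formula of the form $U^*$, and let $Z \le W$. If $Q \le Z$ and
$F_i \le Z$ for $i = 1, \dots, m$, then
$$
W \cdot Q \cdot F_1^* \cdot \ldots \cdot F_m^* \le W \cdot Z .
$$
\end{lemma}

\begin{proof}
We have $W \cdot Q \le W \cdot Z$ and
$(W \cdot Z) \cdot F_i \le W \cdot W \cdot Z \le W \cdot Z$. By
Lemma~\ref{Lm:basic}(2), $(W \cdot Z) \cdot F_i^* \le W \cdot Z$ for each $i$.
\qed
\end{proof}

Thus $Q \cdot F_1^* \cdot \ldots \cdot F_m^*$ behaves like
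$Q \vee F_1 \vee \dots \vee F_m$ when it stands next to a suitable $W$. There is
a price. To {\em introduce} this disjunction from $F_i$, we need a spare copy of
$Q$ to the left of $F_i$. An induction step both eliminates and introduces it,
so every step uses up one such copy. The encoding in Section~\ref{S:undec} is
designed to keep these copies in supply.

\section{Types for Context-Free Languages}\label{S:cf}

We need to describe a context-free language with a single type for each letter.
Safiullin~\cite{Safiullin} showed how to do this in the pure Lambek calculus, and
this is how additives are removed in~\cite{KuznRSL}. Here we give a short
construction that uses the star. It relies on dividing a fixed variable by a
formula as a form of negation, a device also used in~\cite{Buszkowski}.

Given formulae $B_c$ for the letters $c$ of an alphabet $\Theta$, we write $B_v$
for $B_{c_1} \cdot \ldots \cdot B_{c_k}$, where $v = c_1 \dots c_k \in \Theta^+$.

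\begin{lemma}\label{Lm:cf}
From a context-free grammar for a language $L \subseteq \Theta^+$ one can compute
formulae $E$ and $B_c$ $(c \in \Theta)$, built by $\SL$, $\cdot$, and ${}^*$,
such that:
\begin{enumerate}
\item $B_v \le E$ for all $v \in L$;
\item in some language model over an alphabet containing $\Theta$, we have
$c \in \sem{B_c}$ for all $c \in \Theta$, and $\sem{E} \cap \Theta^* = L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the grammar in Greibach normal form~\cite{Greibach}, so that all productions
have the form $X \Rightarrow c\, Y_1 \dots Y_k$ with $c \in \Theta$ and
non-terminals $Y_1, \dots, Y_k$, $k \ge 0$. Treat the non-terminals as variables,
take one more variable $o$, and let $\overline{X} = o \SL X$. With the production
above associate the formula
$R = \overline{Y}_1 \cdot \ldots \cdot \overline{Y}_k \cdot X$. If
$R_1, \dots, R_m$ are the formulae of all productions with the terminal $c$, let
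$$
B_c = o \SL (R_1^* \cdot \ldots \cdot R_m^*),
$$
or $B_c = o$ if $m = 0$. Let $E = \overline{X}_0$, where $X_0$ is the start
symbol.

Since $B_c \cdot R_i \le o$, each production yields
$B_c \cdot \overline{Y}_1 \cdot \ldots \cdot \overline{Y}_k \le \overline{X}$. By
induction on derivations in the grammar, $X \Rightarrow^* v$ implies
$B_v \le \overline{X}$. This proves~1.

For~2, the alphabet consists of $\Theta$ and the non-terminals. Let
$\sem{X} = \{X\}$. Let $\sem{o}$ consist of all words in which the number of
occurrences of non-terminals differs from one, together with all words $vX$ such
that $v \in \Theta^*$ and $X \Rightarrow^* v$. For $v \in \Theta^*$ we then have
$v \in \sem{\overline{X}}$ if and only if $X \Rightarrow^* v$. In particular,
$\sem{E} \cap \Theta^* = L$.

It remains to check that $cg \in \sem{o}$ for every $g$ that is a concatenation
of zero or more words from the sets $\sem{R_i}$. We may assume that $g$ has
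exactly one occurrence of a non-terminal. Every word in $\sem{R_i}$ ends in a
non-terminal, so the concatenation has exactly one factor. Hence
$g = v_1 \dots v_k X$ for some production $X \Rightarrow c\, Y_1 \dots Y_k$ and
some $v_j \in \sem{\overline{Y}_j} \cap \Theta^*$. Then
$X \Rightarrow^* c v_1 \dots v_k$, and $cg \in \sem{o}$.
\qed
\end{proof}

\section{Undecidability of $\Li$}\label{S:undec}

Call a set $\Lc$ of sequents in the language of $\Li$ {\em adequate} if it
contains all theorems of $\Li$ and all its members are true in all language
models.

\begin{theorem}\label{Th:main}
The derivability problem for $\Li$ is $\Sigma^0_1$-complete. More generally,
every adequate set is undecidable. It is $\Sigma^0_1$-complete if it is
recursively enumerable (r.e.), and $\Pi^0_1$-complete if its complement is r.e.
\end{theorem}

The theorem applies to the multiplicative part of any extension of $\Li$ that is
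sound for language models. It therefore implies the undecidability results for
$\ACT$, for its distributive extension, and for its fragments with one additive.
The sequents used in the proof contain only one of the two divisions.

A {\em grammar} over an alphabet $\Sigma$ assigns finitely many types to each
letter and specifies a goal type $G$. It generates $x_1 \dots x_n$ if
$A_1, \dots, A_n \to G$ is derivable for some types $A_i$ of the letters $x_i$.
The same construction determines the power of such grammars.

\begin{theorem}\label{Th:grammars}
Grammars based on $\Li$ generate exactly the r.e.\ languages. Grammars based on
$\Lo$ generate exactly the complements of r.e.\ languages. In both cases one type
per letter suffices.
\end{theorem}

As in~\cite{Buszkowski,KuznACT}, our sequents say that every purported
computation of a certain kind contains an error, and errors are described by a
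context-free grammar~\cite{Hartmanis}. From~\cite{KuznACT} we also take the plan
of proving derivability for one class of machines and falsity for another. The
new part is the invariant. It remembers only the second half of the word read so
far, and it obtains the spare copies of $Q$ required by Lemma~\ref{Lm:last} from
the part that is being forgotten.

\subsubsection*{Histories and errors.}
Fix an input alphabet $\Sigma$, and call the elements of
$\Sigma_\# = \Sigma \cup \{\#\}$ {\em separators.} We use deterministic Turing
machines with one two-way infinite tape, initially blank, that receive their
input one letter per step. On input $w = x_1 \dots x_n$, the $t$-th transition
may depend on the separator $\sigma_t$, where $\sigma_t = x_t$ for
$1 \le t \le n$ and $\sigma_t = \#$ for $t > n$. A machine accepts or rejects by
entering the corresponding state while scanning a blank, and then it idles
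forever. These two states are entered in no other way, and the initial state is
different from them. Any algorithm can be effectively put in this form, since the
machine may begin by copying its input to the tape.

Let $M$ be such a machine. Its {\em cell alphabet} $\Cc$, taken disjoint from
$\Sigma_\#$, consists of the tape symbols and the pairs (state, tape symbol). It
contains the blank $\mathsf{b}$, and the letters $\mathsf{a}$ and $\mathsf{r}$
that stand for the accepting and the rejecting state scanning a blank. Let
$c_t \in \Cc^{2t+1}$ be the contents of the cells $-t, \dots, t$ after $t$ steps.
There are local rules $f_\sigma \colon \Cc^3 \to \Cc$ for which
$c_{t+1} = \mathit{next}_{\sigma_{t+1}}(c_t)$. Here, for
$c = y_1 \dots y_\ell \in \Cc^+$, the word $\mathit{next}_\sigma(c)$ has length
$\ell + 2$, and its $j$-th letter is $f_\sigma(y_{j-2}, y_{j-1}, y_j)$, with
$y_i = \mathsf{b}$ for $i$ outside $1, \dots, \ell$.

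Put $\sigma_0 = \#$ and $s = \mathsf{b}^9\, \sigma_0\, c_0$. The word $s$ does
not depend on $w$. The {\em history} of $M$ on $w$ is the infinite word
$$
H = s\ \sigma_1\, c_1\ \sigma_2\, c_2\ \sigma_3\, c_3 \dots
$$
over the alphabet $\Omega = \Cc \cup \Sigma_\#$.

The language $\Err \subseteq \Omega^+$ consists of the one-letter word
$\mathsf{a}$ and all words $\sigma\, c\, \sigma' v\, y$ with
$\sigma, \sigma' \in \Sigma_\#$, $c \in \Cc^+$, $v \in \Cc^*$, $y \in \Omega$,
such that one of the following holds:
\begin{itemize}
\item $|v| < |c| + 2$, and $y$ is not the $(|v|+1)$-th letter of
$\mathit{next}_{\sigma'}(c)$;
\item $|v| = |c| + 2$, and $y$ is not a separator.
\end{itemize}
This language is context-free, effectively in $M$. While reading $c$, a pushdown
automaton guesses the position $|v| + 1$, stores it on the stack, and remembers
the three letters that determine the correct symbol at that position. It then
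pops the stack while reading $v$. Note that the only word of $\Err$ that can be a
factor of $H$ is $\mathsf{a}$.

Call a word $u \in \Omega^+$ {\em dead} if it has a suffix in $\Err$ of length at
most $|u|/2$.

\begin{lemma}\label{Lm:dead}
Let $uy'$ be a prefix of $H$, where $y' \in \Omega$ and $|u| > |s|$. If
$y \in \Omega$ differs from $y'$, and $y$ and $y'$ are not both separators, then
$uy$ is dead.
\end{lemma}

\begin{proof}
For some $t \ge 0$, the word $u$ ends in $\sigma_t\, c_t\, \sigma_{t+1}\, v$,
where $v$ is a prefix of $c_{t+1}$. If $v \ne c_{t+1}$, then $y'$ is the next
letter of $c_{t+1}$, and $y$ is not. If $v = c_{t+1}$, then $y'$ is a separator,
and $y$ is not. In both cases $\sigma_t\, c_t\, \sigma_{t+1}\, v\, y \in \Err$.
This suffix has length at most $4t + 7$, and it is preceded by $9 + t(t+1)$
letters. The difference $9 + t(t+1) - (4t+7) = (t-1)(t-2)$ is non-negative for
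every integer~$t$.
\qed
\end{proof}

\subsubsection*{The sequent.}
Take a new letter $\bullet$, called the {\em dot,} and let
$\Theta = \Omega \cup \{\bullet\}$. Define the homomorphism
$h \colon \Omega^* \to \Theta^*$ by $h(y) = {\bullet}{\bullet}y$, and let
$$
\Bad = h(\Err) \cup \{ {\bullet}{\bullet}{\bullet} \}.
$$
Apply Lemma~\ref{Lm:cf} to this context-free language to obtain $E$ and $B_c$
$(c \in \Theta)$. For $u \in \Omega^+$ write $A_u = B_{h(u)}$. Now define:
\begin{align*}
T &= \{ B_c \mid c \in \Theta \}^\circledast, &
Q &= (E \cdot T) \SL (B_\bullet \cdot B_\bullet), \\
V &= \{ T, Q \}^\circledast, &
W &= \bigl( \{T\} \cup \{ V \SL A_y \mid y \in \Omega \} \bigr)^\circledast,
\end{align*}
\begin{align*}
K_x &= A_x \cdot \{ A_y \mid y \in \Cc \}^\circledast \qquad (x \in \Sigma), \\
\Kend &= A_\# \cdot \{ A_y \mid y \in \Cc \cup \{\#\} \}^\circledast
\cdot A_{\mathsf{r}} .
\end{align*}
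These formulae depend only on $M$. For $w = x_1 \dots x_n$, let $\Seq(M,w)$ be
the sequent
$$
A_s,\ K_{x_1},\ \dots,\ K_{x_n},\ \Kend \to W \cdot Q .
$$

The formula $Q$ has three properties:
\begin{equation}\label{Eq:Q}
B_\bullet \le Q, \qquad E \le Q, \qquad Q \cdot A_y \le Q \quad (y \in \Omega).
\end{equation}
The first holds because ${\bullet}{\bullet}{\bullet} \in \Bad$. Since
$T \cdot B_c \le T$ for all $c$, we have $E \le E \cdot T \le Q$. Finally,
$Q \cdot A_y = Q \cdot B_\bullet \cdot B_\bullet \cdot B_y
\le E \cdot T \cdot B_y \le E \cdot T \le Q$.
So $Q$ stands for ``an error has occurred or is about to occur,'' and every dot
provides a copy of it.

\subsubsection*{The invariants.}
For $u \in \Omega^+$, the word $h(u)$ has $2|u|$ dots. The {\em window} $\win(u)$
is the part of $h(u)$ strictly to the right of its $|u|$-th dot. It is non-empty
and contains the last $|u|$ dots of $h(u)$. Two properties follow directly.
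\begin{enumerate}
\item[(W1)] For $y \in \Omega$, we have
$\win(u)\, h(y) = g\, {\bullet}\, \win(uy)$ for some $g \in \Theta^*$.
\item[(W2)] If $u$ is dead, then $\win(u)$ has a suffix in $\Bad$.
\end{enumerate}
Let $F_u = B_{\win(u)}$. For a finite set
$P = \{u_1, \dots, u_m\} \subseteq \Omega^+$, let
$$
I_P = Q \cdot F_{u_1}^* \cdot \ldots \cdot F_{u_m}^*, \qquad J_P = W \cdot I_P .
$$
In particular, $J_\varnothing = W \cdot Q$. Call a triple $(P, y, P')$, with
$y \in \Omega$ and finite sets $P, P' \subseteq \Omega^+$, {\em closed} if for
every $u \in P$ the word $uy$ belongs to $P'$ or is dead.

\begin{lemma}\label{Lm:step}
If $(P, y, P')$ is closed, then $J_P \cdot A_y \le J_{P'}$.
\end{lemma}

\begin{proof}
Let $Z = (T \cdot I_{P'}) \SL A_y$. We check the hypotheses of
Lemma~\ref{Lm:last}.

First, $F_u \le T \le V$ for every $u$, and $Q \le V$. Since $V$ is a star,
$T \cdot I_{P'} \le V$. Hence $Z \le V \SL A_y \le W$. This is the purpose of
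$W$: it is fixed in advance, yet it absorbs $Z$ however large $P'$ is.

Second, $Q \cdot A_y \le Q \le T \cdot I_{P'}$ by~(\ref{Eq:Q}), so $Q \le Z$.

Third, let $u \in P$. If $uy \in P'$, then (W1) and~(\ref{Eq:Q}) give
$$
F_u \cdot A_y \le T \cdot B_\bullet \cdot F_{uy} \le T \cdot Q \cdot F_{uy}
\le T \cdot I_{P'} .
$$
If $uy$ is dead, then $\win(u)\, h(y)$ has a suffix in $\Bad$ by (W1) and (W2),
so
$$
F_u \cdot A_y \le T \cdot E \le T \cdot Q \le T \cdot I_{P'} .
$$
In both cases $F_u \le Z$.

Lemma~\ref{Lm:last} now gives $J_P \le W \cdot Z$. Since $T \le W$, we conclude
that
$J_P \cdot A_y \le W \cdot Z \cdot A_y \le W \cdot T \cdot I_{P'} \le J_{P'}$.
\qed
\end{proof}

\begin{lemma}\label{Lm:main}
\begin{enumerate}
\item If $M$ accepts $w$, then $\Seq(M,w)$ is derivable in $\Li$.
\item If $M$ rejects $w$, then $\Seq(M,w)$ is false in some language model.
\end{enumerate}
\end{lemma}

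\begin{proof}
\fbox{1} The history $H$ contains $\mathsf{a}$ and does not contain $\mathsf{r}$.
Call a prefix of $H$ {\em live} if it has length at least $|s|$ and does not
contain $\mathsf{a}$. There are finitely many live words. For $0 \le i \le n$,
let $P_i$ be the set of live words with exactly $i$ separators after $s$, and let
$P_{n+1}$ be the set of all other live words. Thus $P_0 = \{s\}$. We claim that
the following triples are closed:
\begin{align*}
&(P_{i-1}, \sigma_i, P_i) \quad \text{and} \quad (P_i, y, P_i)
 && \text{for } 1 \le i \le n+1 \text{ and } y \in \Cc, \\
&(P_{n+1}, \#, P_{n+1}) \quad \text{and} \quad (P_{n+1}, \mathsf{r}, \varnothing).
\end{align*}
Let $(P, y, P')$ be one of them, let $u \in P$, and let $y'$ be the letter that
follows $u$ in $H$.

Suppose that $y = y'$. Then $y \ne \mathsf{r}$, so this is not the last triple.
If $y = \mathsf{a}$, then $uy$ is dead. Otherwise $uy$ is live, and counting
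separators shows that $uy \in P'$.

Suppose that $y \ne y'$. Then $u \ne s$, because for $u = s$ both letters are
$\sigma_1$. Also, in each of our triples, if $y$ is a separator, then it equals
the first separator of $H$ after $u$. So $y$ and $y'$ are not both separators,
and $uy$ is dead by Lemma~\ref{Lm:dead}. This proves the claim.

By Lemmas~\ref{Lm:step} and~\ref{Lm:basic}(4),
$$
J_{P_{i-1}} \cdot K_{x_i} \le J_{P_i} \quad (1 \le i \le n), \qquad
J_{P_n} \cdot \Kend \le J_\varnothing = W \cdot Q .
$$
By the definition of the window,
$A_s \le T \cdot B_\bullet \cdot F_s \le W \cdot Q \cdot F_s^* = J_{P_0}$.
Composing these inequalities gives $\Seq(M,w)$.

\smallskip\noindent
\fbox{2} Now $H$ does not contain $\mathsf{a}$, so it has no factor in $\Err$.
Since $M$ idles after rejecting, $H$ has a prefix $u$ that ends in $\mathsf{r}$
and has at least $n+1$ separators after $s$. That is,
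$$
u \in s\; x_1 \Cc^* \dots x_n \Cc^*\; \#\, (\Cc \cup \{\#\})^*\, \mathsf{r} .
$$
Take the model of Lemma~\ref{Lm:cf}. As $c \in \sem{B_c}$ for all $c$, the word
$h(u)$ belongs to the value of the antecedent of $\Seq(M,w)$.

Suppose that $h(u) \in \sem{W \cdot Q}$. Then some suffix $g$ of $h(u)$ is in
$\sem{Q}$, and so $g{\bullet}{\bullet} \in \sem{E}\, \sem{T}$. Hence
$h(u){\bullet}{\bullet}$ has a factor in $\sem{E} \cap \Theta^* = \Bad$. This
word has no three consecutive dots, so the factor is $h(v)$ for some
$v \in \Err$. Erasing the dots, we see that $v$ is a factor of $u$, a
contradiction.
\qed
\end{proof}

Lemma~\ref{Lm:main} says nothing about inputs on which $M$ does not halt. The
gap is closed by a classical self-reference argument (cf.~\cite{Shepherdson}),
which plays the role of effective inseparability in~\cite{KuznACT}.

\begin{lemma}\label{Lm:diag}
Let $\Lc$ be a set of sequents, and let $(M,w) \mapsto \Seq(M,w)$ be a computable
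map such that $\Seq(M,w) \in \Lc$ when $M$ accepts $w$, and
$\Seq(M,w) \notin \Lc$ when $M$ rejects $w$. Let $L$ be a set of inputs. If $\Lc$
and $L$ are both r.e., or both have r.e.\ complements, then
$L = \{ w \mid \Seq(M,w) \in \Lc \}$ for some $M$.
\end{lemma}

\begin{proof}
Suppose that both sets are r.e. By Kleene's recursion theorem, there is a machine
$M$ that on input $w$ enumerates $L$ and $\Lc$ in parallel. It accepts if it
first finds $w$ in $L$, and rejects if it first finds $\Seq(M,w)$ in $\Lc$. By
the hypothesis on $\Seq$, the second event cannot happen. If $w \in L$, then $M$
halts, hence accepts, and so $\Seq(M,w) \in \Lc$. If $\Seq(M,w) \in \Lc$, then
again $M$ halts, hence accepts, and so $w \in L$. For the other case, pass to
complements and interchange acceptance and rejection.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:main}]
By Lemma~\ref{Lm:main}, every adequate set $\Lc$ satisfies the hypothesis of
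Lemma~\ref{Lm:diag}. If $\Lc$ is r.e., then every r.e.\ language many-one reduces
to it, and similarly for complements. In particular, $\Lc$ is not decidable. The
set of theorems of $\Li$ is adequate and r.e.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:grammars}]
The theorems of $\Li$ form an adequate r.e.\ set. The theorems of $\Lo$ form an
adequate set whose complement is r.e., since $\ACT_\omega$ has cut elimination
and belongs to $\Pi^0_1$~\cite{Palka}. This gives the upper bounds. Conversely,
given $L$, take $M$ from Lemma~\ref{Lm:diag}. Assign the type $K_x$ to the letter
$x$, and take the goal type $G = (A_s \BS (W \cdot Q)) \SL \Kend$. In both
calculi, $K_{x_1}, \dots, K_{x_n} \to G$ is derivable if and only if
$\Seq(M, x_1 \dots x_n)$ is.
\qed
\end{proof}

The calculus of~\cite{KKS17} becomes sound for language models if one ignores
brackets and bracket modalities and reads ${!}A$ as
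$\sem{A} \cap \{\varepsilon\}$. Its fragment given by the bracket non-negative
condition is in NP~\cite{KKS17}. Our sequents satisfy that condition trivially,
so by Theorem~\ref{Th:main} the fragment becomes undecidable once inductive
iteration is added.

\section{The Commutative Case}\label{S:comm}

The exponential makes the Lambek calculus undecidable, but its commutative
counterpart behaves differently. Bizi\`ere, Leroux, and Sutre~\cite{BLS} have
recently proved that multiplicative exponential linear logic is decidable. We now
show that commutativity does not have this effect on iteration.

Let $\LPu$ be $\Li$ with the permutation rule and $(\UNF)$. {\em Multiset models}
are defined like language models, with a free commutative monoid in place of the
free monoid. We write multisets as words. Commutative action logic, $\CACT$, and
its infinitary version, $\CACT_\omega$, are $\ACT$ and $\ACT_\omega$ with
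permutation. Both contain $\LPu$ and are sound for multiset models. The first is
r.e., and the second belongs to $\Pi^0_1$~\cite{KuznComm}.

\begin{theorem}\label{Th:comm}
For sequents built by $\SL$, $\cdot$, and ${}^*$, derivability in $\LPu$ and in
$\CACT$ is $\Sigma^0_1$-complete, and derivability in $\CACT_\omega$ is
$\Pi^0_1$-complete.
\end{theorem}

We encode deterministic counter machines, which can effectively simulate any
algorithm~\cite{Minsky}. Such a machine $M$ has counters $r_1, \dots, r_k$ and
two halting states, $\acc$ and $\rej$. Every other state $p$ carries one
instruction. It either {\em increments} a counter $r$ and goes to $q$, or
{\em tests} a counter $r$: if $r$ is zero, it goes to $q_0$, and otherwise it
decrements $r$ and goes to $q_1$. A configuration is a multiset
$p\, r_1^{m_1} \dots r_k^{m_k}$. On input $m$, the machine starts from
$q_{\mathrm{in}}\, r_1^m$.

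As in~\cite{KuznComm}, a star in the antecedent supplies an arbitrary number of
steps. There, following~\cite{LMSS92}, a zero test uses $\vee$ to split the
derivation into a branch that continues and a branch that checks the counter. We
replace this by a formula $z^*$, where $z$ is a {\em key.} The computation can
continue only by spending a key, and the check can succeed only if there is no
key.

Add a state $p'$ for each testing state $p$, and a state $c_r$ for each counter
$r$. The variables are the states, the counters, $z$, and $o$. A {\em move} is
one of the following pairs of formulae $\alpha \mapsto \beta$:
\begin{align*}
& p \mapsto q \cdot r && \text{for each increment;} \\
& p \cdot r \mapsto q_1, \quad p \mapsto p' \cdot z^*, \quad
  p' \cdot z \mapsto q_0, \quad p' \mapsto c_r && \text{for each test;} \\
& \acc \mapsto \acc, \quad c_r \mapsto c_r && \text{for each counter } r.
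\end{align*}
The {\em final formulae} are $\Phi_{c_r} = c_r \cdot \prod_{r_i \ne r} r_i^*$ for
each counter $r$, and $\Phi_p = p \cdot z^* \cdot \prod_i r_i^*$ for each of the
remaining states $p$ except $\rej$. Let
$$
D = o \SL \prod_{\alpha \mapsto \beta} \bigl(\alpha \cdot (o \SL \beta)\bigr)^*,
\qquad
F = o \SL \prod_{\Phi \text{ final}} \Phi^* ,
$$
and let $\Seq'(M,m)$ be the sequent $q_{\mathrm{in}}, r_1^m, D^*, F \to o$, where
$r_1^m$ stands for $m$ copies of $r_1$.

\begin{lemma}\label{Lm:comm}
\begin{enumerate}
\item If $M$ accepts $m$, then $\Seq'(M,m)$ is derivable in $\LPu$.
\item If $M$ rejects $m$, then $\Seq'(M,m)$ is false in some multiset model.
\end{enumerate}
\end{lemma}

\begin{proof}
\fbox{1} For every final $\Phi$, the sequent $\Phi, F \to o$ is derivable. For
every move $\alpha \mapsto \beta$, so is $D, \alpha, o \SL \beta \to o$.
Therefore $\beta, \Gamma \to o$ yields $\alpha, D, \Gamma \to o$. Call $\Gamma$
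{\em safe} if $\Gamma, D^*, F \to o$ is derivable. We make two observations.

(a) The formulae $\Phi_{\acc}$ and $\Phi_{c_r}$ are safe. Indeed, let $\Phi$ be
one of them, and let $Y = o \SL \Phi$. The move $\acc \mapsto \acc$ or
$c_r \mapsto c_r$ gives $Y \cdot D \to Y$. By Lemma~\ref{Lm:basic}(2), we get
$Y \cdot D^* \to Y$. It remains to use $F \to Y$.

(b) Suppose that $\alpha \mapsto \beta$ is a move, $\beta, \Gamma$ is safe, and
$\alpha, \Gamma \to \Phi$ is derivable for some final $\Phi$. Then
$\alpha, \Gamma$ is safe. This is one application of $(\UNF)$ to $D^*$.

We show, by backward induction along the accepting run, that $C, z^*$ is safe for
each of its configurations $C$. For the last one, use~(a). For an increment or a
decrement, use~(b). Now let $C = p\,\Gamma$, where $p$ tests $r$ and $\Gamma$
does not contain $r$. By~(b) for the move $p \mapsto p' \cdot z^*$, and by
$z^* \cdot z^* \to z^*$, it suffices to show that $p', \Gamma, z^*$ is safe.
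Apply $(\UNF)$ to $z^*$. The sequence $p', \Gamma$ is safe by~(b) for
$p' \mapsto c_r$, since $c_r, \Gamma \to \Phi_{c_r}$ is derivable and
$\Phi_{c_r}$ is safe. The sequence $p', \Gamma, z, z^*$ is safe by~(b) for
$p' \cdot z \mapsto q_0$ and the induction hypothesis.

Thus $q_{\mathrm{in}}, r_1^m, z^*$ is safe, and a cut with $\Lambda \to z^*$
gives $\Seq'(M,m)$.

\smallskip\noindent
\fbox{2} Let $C_0, \dots, C_N$ be the rejecting run. Its configurations are
pairwise distinct. Take the free commutative monoid generated by the variables
other than $o$ and by one more letter $d$. Interpret each variable other than $o$
by its singleton. Assign {\em ranks} to some multisets as follows:
\begin{itemize}
\item $C_i$ has rank $2(N-i)$;
\item if $C_i = p\,\Gamma$, where $p$ tests $r$ and $r$ is not in $\Gamma$, then
$p' z\, \Gamma$ has rank $2(N-i)-1$;
\item if $C_i = p\,\Gamma$, where $p$ tests $r$ and $r$ is in $\Gamma$, then
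$p'\, \Gamma$ has rank~$1$;
\item $c_r \Gamma$ has rank~$0$ if $\Gamma$ consists of counters and keys and
contains $r$ or $z$.
\end{itemize}
Each ranked multiset contains exactly one state. Ranks have two properties.

(c) No multiset of rank $0$ belongs to $\sem{\Phi}$ for a final $\Phi$. This is
immediate from the list of final formulae.

(d) If $\alpha \mapsto \beta$ is a move and $\alpha\Delta$ has rank at most $j$,
where $j \ge 1$, then $\sem{\beta}\Delta$ contains a multiset of rank at most
$j-1$. To see this, inspect the moves. From $C_i$ with $i < N$, an increment or
a decrement leads to $C_{i+1}$. For the move $p \mapsto p' \cdot z^*$, choose one
key if the tested counter is zero, and no key otherwise. From $p' z\, \Gamma$ the
moves lead to $C_{i+1}$ and to $c_r z\, \Gamma$. From $p'\,\Gamma$ the only move
leads to $c_r \Gamma$. From $c_r\Gamma$ the only move changes nothing. No move
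applies to $C_N$.

Let $\sem{o}$ be the complement of the set
$\{ C d^{\,j} \mid C \text{ has rank at most } j \}$.

The empty multiset belongs to $\sem{F}$. Otherwise some product of elements of
the sets $\sem{\Phi}$ lies outside $\sem{o}$. This product does not contain $d$,
so it has rank~$0$. Every factor contains a state, so there is exactly one
factor, contrary to~(c).

Next, $d \in \sem{D}$. Otherwise $dg = C d^{\,j}$, where $C$ has rank at most $j$
and $g$ is a product of elements of the sets $\sem{\alpha \cdot (o \SL \beta)}$.
Then $j \ge 1$. Again every factor contains a state, so there is exactly one
factor. Hence, for some move, $C = \alpha\Delta$ and
$\Delta d^{\,j-1} \in \sem{o \SL \beta}$. This contradicts~(d).

Therefore $C_0 d^{\,2N}$ belongs to the value of the antecedent of $\Seq'(M,m)$.
It does not belong to $\sem{o}$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:comm}]
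By Lemma~\ref{Lm:comm}, each of the three logics satisfies the hypothesis of
Lemma~\ref{Lm:diag} for the map $\Seq'$. That lemma gives the lower bounds, since
its proof applies equally to counter machines. The upper bounds were noted above.
\qed
\end{proof}

\section{Conclusions and Future Work}\label{S:future}

Undecidability of the Lambek calculus with iteration does not depend on additive
connectives or on infinitary rules. The induction rule suffices, and it gives
categorial grammars the same power as the subexponential of Morrill and
Valent\'{\i}n does~\cite{KKS21}. In the commutative setting the two kinds of
non-linearity differ: the multiplicative logic with the exponential is decidable,
whereas the multiplicative fragment of action logic is not.

Our methods leave three cases open. First, Theorem~\ref{Th:comm} uses unfolding.
With permutation, the last factor of a product is no longer distinguished, and we
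do not know whether $\Li$ with permutation alone is decidable. Second, our
invariants rely on stars having zero copies, so the proof does not cover positive
iteration, in particular under Lambek's non-emptiness restriction. Third, they
rely on the product, and the product-free fragment of $\Li$ remains to be
studied. In view of Theorem~\ref{Th:noncons}, it would also be interesting to
know whether $\ACT$ is conservative over its fragments with one additive.

\section*{Appendix. The Countermodel for Theorem~\ref{Th:noncons}}

\paragraph{The monoid.}
Take generators $e, a, m, f$ with
$$
ee = e, \qquad ff = f, \qquad mm = m, \qquad aa = am = ma = a .
$$
Identify all words outside $e^* \{a,m\}^* f^*$ with a single absorbing element
$\top$. Then adjoin an element $\bot$ that absorbs everything, including $\top$.
Besides $\top$ and $\bot$, the monoid has twelve elements $e^i x f^j$, where
$i, j \in \{0,1\}$ and $x \in \{1, a, m\}$.

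\paragraph{The order.}
Let $\bot$ be least and $\top$ greatest. Put $e^i x f^j \le e^{i'} x' f^{j'}$ if
$i \le i'$, $j \le j'$, and either $x = x'$ or $x' = m$. Call these inequalities
{\em componentwise.} In addition, put $e^i a f^j \le ef$ for all $i$ and $j$.
This is a partial order. The only elements among the twelve that lie above $ef$
are $ef$ and $emf$, and both lie above every $e^i a f^j$.

Interchanging $e$ with $f$ and reversing products preserves the structure. So it
suffices to check that right multiplication by each generator $g$ is monotone and
has a residual.

If $u \le v$ componentwise and $vg \ne \top$, then $ug \ne \top$ and $ug \le vg$
componentwise. For the additional inequalities, $ef \cdot g = \top$ unless
$g = f$, and $e^i a f^j \cdot f \le ef = ef \cdot f$. Thus multiplication is
monotone.

\paragraph{Divisions.}
We have $\top \SL g = \top$ and $\bot \SL g = \bot$. For $t = e^i x f^j$, the
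greatest $u$ with $ug \le t$ is as follows:
\begin{itemize}
\item $t \SL f$ is $t$ if $j = 1$, and $\bot$ otherwise;
\item $t \SL e$ is $e$ if $e \le t$, and $\bot$ otherwise;
\item $t \SL a$ is $e^i m$ if $a \le t$, and $\bot$ otherwise;
\item $t \SL m$ is $e^i m$ if $m \le t$, is $e^i a$ if $a \le t$ and
$m \not\le t$, and is $\bot$ otherwise.
\end{itemize}
Every element other than $\bot$ is a product of generators. Hence all divisions
exist, by $t \SL 1 = t$, $t \SL (uv) = (t \SL v) \SL u$, and
$t \SL \bot = \top$.

\paragraph{Iteration.}
The elements $b$ with $1 \le b$ and $bb \le b$ are $1$, $e$, $f$, $m$, and
$\top$. An element that lies below two of $e$, $f$, $m$ lies below $1$. So for
each $u$ there is a least such $b$ above $u$; call it $u^*$. Then $1 \le u^*$ and
$u u^* \le u^*$. If $1 \le v$ and $uv \le v$, then $v \SL v$ is one of these five
elements and lies above $u$. Therefore $u^* \le v \SL v \le v$. Thus we have a
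residuated monoid with iteration, and all theorems of $\Li$ hold in it.

\paragraph{The refutation.}
Interpret $p$, $q$, $r$ by $e$, $f$, $m$ respectively. Then $C = p^* \cdot q^*$
has the value $ef$, and $C \SL r^*$ has the value $ea$. By the mirror image of
the formula for $t \SL m$, the value of $A$ is $m \BS ea = a$. Since $a^* = m$
and $a \SL m = a$, the value of $(A \SL A^*)^*$ is $m$. But $m \not\le ef$.

\end{document}
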